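\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Che}{\mathord}{mcy}{"51}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\forces}{\rightsquigarrow}
\newcommand{\covered}{\lessdot}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
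\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximal sublattices]{Maximal sublattices of finite semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1997, Adams, Freese, Nation and Schmid proved that the complement of a maximal sublattice of a finite bounded lattice is an interval, and asked whether this extends to semidistributive lattices.
We show that it does not.
By passing to cyclic coverings of the two-acyclic factorization systems of Reading, Speyer and Thomas, we construct, for each prime $p$, a semidistributive lattice with a maximal sublattice whose complement is not convex and has $2p$ minimal and $2p$ maximal elements.
We also determine the quasivarieties in whose finite members all such complements are convex, have least elements, or are intervals.
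Finally, we show that the greatest number of maximal sublattices of an $N$-element lattice is $2^{\Theta(N)}$, even among semidistributive lattices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
All lattices in this paper are finite.
A \newword{sublattice} of a lattice $L$ is a nonempty subset closed under meets and joins.
A sublattice $M\neq L$ is \newword{maximal} if no sublattice lies strictly between $M$ and $L$.
It is often easiest to describe $M$ through its \newword{complement} $L\setminus M$.
The model result is due to Chen, Koh and Tan~\cite{CKT} and to Rival~\cite{Rival}: If $L$ is distributive, then the complement of every maximal sublattice is an interval.

We write $u\covered v$ when $v$ covers $u$, and $\con(u,v)$ for the smallest congruence identifying $u$ with $v$.
An element $j$ is \newword{join-irreducible} if it has exactly one lower cover, denoted $j_*$.
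A lattice is \newword{lower bounded} if the congruences $\con(j_*,j)$ are distinct for distinct join-irreducible elements $j$.
It is \newword{upper bounded} if its dual is lower bounded, and \newword{bounded} (or \newword{congruence uniform}) if it is both.
These definitions are equivalent to the usual ones in terms of homomorphisms from free lattices; see~\cite{DayBounded} and~\cite[Chapter~II]{FreeLattices}.
A lattice is \newword{join semidistributive} if it satisfies
\[x\join y=x\join z\implies x\join y=x\join(y\meet z),\]
and \newword{semidistributive} if it satisfies both this implication and its dual.
Distributive lattices are bounded, and bounded lattices are semidistributive.

Adams, Freese, Nation and Schmid~\cite[Theorem~7]{AFNS} extended the result of~\cite{CKT,Rival} to bounded lattices, and asked whether it holds for all semidistributive lattices~\cite[p.~116]{AFNS}.
The question was recently taken up by Adaricheva, Mata, Silberger and Zamojska-Dzienio~\cite{AMSZ}.
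Call a subset $C$ of $L$ \newword{convex} if $y\in C$ whenever $x\le y\le z$ and $x,z\in C$.
Hypotheses~1--3 of~\cite{AMSZ} are the following conjectures about the complement $C$ of a maximal sublattice of $L$.
\begin{enumerate}[\qquad\rm(H1)]
\item If $L$ is semidistributive, then $C$ is an interval.
\item If $L$ is a convex geometry, or more generally is join semidistributive, then $C$ is a union of intervals with a common least element.
\item For every $L$, the set $C$ is convex.
\end{enumerate}
In~\cite{AMSZ}, (H1) is proved when $C$ contains an atom or a coatom of $L$, and when some element of $C$ is comparable to all the others.
Also, (H2) and (H3) are proved there for convex geometries of convex dimension~$2$.

Our first theorem answers the question of Adams, Freese, Nation and Schmid in the negative, and disproves all three conjectures.

\begin{theorem}\label{main}
For every prime $p$, there is a semidistributive lattice $L_p$, with $4\cdot3^p+2$ elements, that has a $14$-element maximal sublattice $L_1$ such that $L_p\setminus L_1$ is not convex and has exactly $2p$ minimal elements and $2p$ maximal elements.
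\end{theorem}

The first of these counterexamples has $38$ elements.
As $p$ grows, the complement is not even the union of a bounded number of intervals.
(Arbitrarily large lattices with a $14$-element maximal sublattice already appear in~\cite{AFNS}; see also~\cite{FJNbig}.
The new feature is the shape of the complement in a semidistributive lattice.)

The construction rests on the Fundamental Theorem of Finite Semidistributive Lattices of Reading, Speyer and Thomas~\cite{RST}, which encodes a semidistributive lattice as a directed graph in which arrows factor, as morphisms do in an abelian category.
The lattice fails to be bounded precisely when a relation on the vertices, called forcing, has a cycle.
We lift the graph to $p$ sheets in such a way that one trip around a forcing cycle rotates the sheets.
The original lattice then sits inside the new one, and the rotation is carried out by a lattice polynomial with constants in the original lattice.
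Because $p$ is prime, any additional element generates everything.

Next, we ask how far the positive results can be pushed.
Question~1 of~\cite{AMSZ} asks for the classes of lattices in which complements of maximal sublattices are intervals.
We answer this for every class that is \newword{square-closed}, meaning that whenever it contains $K$, it contains all sublattices of $K\times K$.
For example, the finite members of any variety or quasivariety form a square-closed class.
Following Day~\cite{DayNormal}, a lattice is \newword{congruence normal} if it has no elements $u\covered v\le u'\covered v'$ with $\con(u,v)=\con(u',v')$.

\begin{theorem}\label{classes}
Let $\cK$ be a square-closed class of finite lattices, and consider the complements of all maximal sublattices of all members of $\cK$.
\begin{enumerate}[\qquad\rm1.]
\item These complements are all convex if and only if every member of $\cK$ is congruence normal.
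\item They all have least elements if and only if every member of $\cK$ is lower bounded. Dually, they all have greatest elements if and only if every member of $\cK$ is upper bounded.
\item They are all intervals if and only if every member of $\cK$ is bounded.
\end{enumerate}
\end{theorem}

The ``if'' direction of the third assertion is~\cite[Theorem~7]{AFNS}.
The ``only if'' direction says that this theorem cannot be extended to any larger square-closed class.

Finally, we count.
The first problem listed in~\cite{AFNS} asks how many maximal sublattices an $N$-element lattice can have.
For bounded lattices there are at most $N^2$, since the complements are intervals, while~\cite{AFNS} shows that no polynomial bound holds for arbitrary lattices.
The trivial upper bound is $2^N$.
We show that it is correct up to a constant factor in the exponent.

\begin{theorem}\label{count}
For every $N\ge2$, there is an $N$-element semidistributive lattice with at least $2^{\lfloor N/2^{16}\rfloor}$ maximal sublattices.
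\end{theorem}

We know of no earlier exponential lower bound, even without semidistributivity.
We have not tried to optimize the constant, and we do not determine the best one.

Section~\ref{back sec} collects what we need about lattice polynomials and factorization systems.
In Section~\ref{cover sec}, we introduce covering maps and prove Theorem~\ref{main}.
Section~\ref{class sec} contains the proof of Theorem~\ref{classes}, together with a convex geometry on six points that violates (H2) and (H3).
Theorem~\ref{count} is proved in Section~\ref{count sec}.

\section{Polynomials and factorization systems}\label{back sec}
This section contains no new results.
We recall a standard fact about polynomials, and then state the results of~\cite{RST} in the form in which we will use them.

\subsection{Polynomials}
A \newword{polynomial} on a lattice $K$ is a map $K\to K$ built from the identity map and constant maps using meets and joins.
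Polynomials preserve order and respect congruences.
We write $\Delta=\set{(x,x):x\in K}$ for the \newword{diagonal} of $K\times K$.
A sublattice of $K\times K$ that contains $\Delta$ and $(u,v)$ also contains $(P(u),P(v))$ for every polynomial $P$.
The symmetric sublattices containing $\Delta$ are known as tolerances, and their connection with polynomials is classical; see~\cite{Bandelt}.

\begin{lemma}\label{transport}
Suppose $u\covered v$ and $u'\covered v'$ in $K$, with $\con(u',v')\le\con(u,v)$, and let $R$ be a sublattice of $K\times K$ containing $\Delta$.
If $(u,v)\in R$, then $(u',v')\in R$.
If $(v,u)\in R$, then $(v',u')\in R$.
\end{lemma}

\begin{proof}
It is enough to find a polynomial taking $u$ to $u'$ and $v$ to $v'$.
By Mal'cev's description of principal congruences, there are elements $u'=z_0,z_1,\ldots,z_k=v'$ and polynomials $P_i$ with $\set{z_{i-1},z_i}=\set{P_i(u),P_i(v)}$ for each $i$.
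The polynomial $Q(z)=(z\join u')\meet v'$ takes values in $\set{u',v'}$ and fixes both of these elements.
Thus $Q(z_{i-1})\neq Q(z_i)$ for some $i$.
Since $Q\circ P_i$ preserves order, it takes $u$ to $u'$ and $v$ to $v'$.
\end{proof}

\begin{remark}
Congruence normality is often stated as follows: If $j$ is join-irreducible, $m$ has a unique upper cover $m^*$, and $\con(j_*,j)=\con(m,m^*)$, then $j\not\le m$.
This agrees with the definition in the introduction.
Indeed, given $u\covered v$, any element $j$ that is minimal subject to $j\le v$ and $j\not\le u$ is join-irreducible and has $\con(j_*,j)=\con(u,v)$, and the dual statement applies to $u'\covered v'$.
\end{remark}

\subsection{Factorization systems}
Let $\to$ be a reflexive relation on a finite set $\Sha$.
We refer to a relation $x\to y$ as an \newword{arrow}, and to $x\to x$ as a \newword{loop}.
Define
\[\Out(x)=\set{y:x\to y},\qquad\In(x)=\set{y:y\to x},\qquad\Out(X)=\bigcup_{x\in X}\Out(x).\]
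Write $x\onto y$ if $\Out(y)\subseteq\Out(x)$, and write $x\into y$ if $\In(x)\subseteq\In(y)$.
These two relations are preorders, and each is contained in $\to$.
Moreover, $x\onto y\into z$ implies $x\to z$.
In this situation, we say that the arrow $x\to z$ \newword{factors through} $y$.

Following~\cite{RST}, we call $\Sha$ a \newword{factorization system} if every arrow factors through some element.
The system is \newword{two-acyclic} if $\onto$ and $\into$ are partial orders and $x\onto y\into x$ implies $x=y$.
Since $\onto$ and $\into$ are contained in $\to$, a factorization system is two-acyclic whenever $\to$ has no directed cycles other than loops.
All of our examples will be of this kind.

The \newword{closure} of a subset $X\subseteq\Sha$ is
\begin{equation}\label{closure}
\overline X=\set{x\in\Sha:\Out(x)\subseteq\Out(X)}.
\end{equation}
We write $\Cl(\Sha)$ for the lattice of closed sets, in which $X\meet Y=X\cap Y$ and $X\join Y=\overline{X\cup Y}$.
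The map $X\mapsto(X,X^\perp)$, where $X^\perp=\Sha\setminus\Out(X)$, identifies $\Cl(\Sha)$ with the lattice of maximal orthogonal pairs of~\cite{RST}.
The closure of $\set{x}$ is $T(x)=\set{y:x\onto y}$, so every closed set $X$ is the join of the sets $T(x)$ for $x\in X$.
We put $T_*(x)=T(x)\setminus\set{x}$.

Finally, $x$ \newword{directly forces} $y$, written $x\forces y$, if there is an arrow $x\to y$ or $y\to x$ that factors through $x$ and through no other element.
This is a rewording of the definition in~\cite[Section~6]{RST}.

\begin{theorem}[Reading--Speyer--Thomas]\label{RST thm}
Let $\Sha$ be a finite two-acyclic factorization system.
\begin{enumerate}[\qquad\rm1.]
\item\label{RST sd} The lattice $\Cl(\Sha)$ is semidistributive.
\item\label{RST ji} The map $x\mapsto T(x)$ is a bijection from $\Sha$ to the set of join-irreducible elements of $\Cl(\Sha)$, and the lower cover of $T(x)$ is $T_*(x)$.
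\item\label{RST ind} The number of elements of $\Cl(\Sha)$ equals the number of subsets of $\Sha$ with no arrow between distinct members.
\item\label{RST force} If $x\forces y$, then $\con(T_*(y),T(y))\le\con(T_*(x),T(x))$.
\end{enumerate}
\end{theorem}

In~\cite{RST}, these assertions are contained, respectively, in Theorem~1.2, in Propositions~2.19 and~2.20, in Theorems~5.9 and~5.13, and in Corollary~1.6.
The third holds because the subsets in question index the canonical join representations.

\section{Coverings of factorization systems}\label{cover sec}
In this section, we prove Theorem~\ref{main}.
We construct a semidistributive lattice $L_n$ for every $n\ge1$, and we find all sublattices between $L_1$ and $L_n$.
The answer (Theorem~\ref{galois}) resembles the Galois correspondence for a cyclic covering space.

\subsection{Covering maps}
Suppose $\Sha'$ and $\Sha$ are finite sets with reflexive relations.
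A surjection $\pi:\Sha'\to\Sha$ is a \newword{covering map} if
\[\pi(\Out(x))=\Out(\pi(x))\quad\text{and}\quad\pi(\In(x))=\In(\pi(x))\qquad\text{for all }x\in\Sha'.\]
Thus arrows can be lifted starting from either end.
In contrast to the usual coverings of graphs, the lifts need not be unique.

\begin{prop}\label{pullback}
If $\pi:\Sha'\to\Sha$ is a covering map, then $X\mapsto\pi^{-1}(X)$ is a lattice embedding of $\Cl(\Sha)$ into $\Cl(\Sha')$.
Its image consists of the closed sets that are unions of fibers of $\pi$.
\end{prop}

\begin{proof}
Let $X\subseteq\Sha$.
For $y\in\Sha'$, the set $\In(y)$ meets $\pi^{-1}(X)$ if and only if $\In(\pi(y))$ meets $X$.
Therefore $\Out(\pi^{-1}(X))=\pi^{-1}(\Out(X))$.
By~\eqref{closure}, an element $x$ lies in the closure of $\pi^{-1}(X)$ if and only if $\pi(\Out(x))\subseteq\Out(X)$, that is, if and only if $\pi(x)\in\overline X$.
Thus $\pi^{-1}$ commutes with closure.
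It is also injective and commutes with unions and intersections, and both assertions follow.
\end{proof}

\subsection{Cyclic coverings}
Fix $n\ge1$, and write $\ZZ_n$ for $\ZZ/n\ZZ$.
Let $\Sha_n$ consist of three elements $a$, $d$, $g$, together with elements $b_i$, $c_i$, $e_i$, $f_i$ for $i\in\ZZ_n$.
For $S\subseteq\ZZ_n$, we write $b_S=\set{b_i:i\in S}$ and $b_\bullet=b_{\ZZ_n}$, and similarly for $c$, $e$ and $f$.
The arrows of $\Sha_n$ are defined by the middle column of Table~\ref{arrows}, and the right column lists the same arrows by their targets.

\begin{table}[ht]
\[
\begin{array}{c|l|l}
x&\Out(x)&\In(x)\\\hline
a&a&a,\ b_\bullet,\ c_\bullet,\ f_\bullet,\ g\\
b_i&b_i,\ a&b_i,\ c_i,\ e_{i-1},\ f_\bullet,\ g\\
c_i&c_i,\ b_i,\ a&c_i,\ d,\ e_\bullet,\ f_i\\
d&d,\ c_\bullet&d,\ e_\bullet\\
e_i&e_i,\ d,\ c_\bullet,\ b_{i+1}&e_i,\ f_i,\ g\\
f_i&f_i,\ e_i,\ c_i,\ b_\bullet,\ a&f_i,\ g\\
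g&g,\ f_\bullet,\ e_\bullet,\ b_\bullet,\ a&g
\end{array}
\]
\caption{The factorization system $\Sha_n$}\label{arrows}
\end{table}

The system $\Sha_1$ is~\cite[Example~1.3]{RST}, and its closed sets form a well-known semidistributive lattice that is not bounded.
It has the forcing cycle $b\forces c\forces f\forces e\forces b$.
The shift of index in the arrow $e_i\to b_{i+1}$ twists $\Sha_n$ along this cycle, as in the voltage graph construction of~\cite{GT}.

\begin{prop}\label{is 2afs}
The set $\Sha_n$ is a two-acyclic factorization system.
The lattice $L_n=\Cl(\Sha_n)$ is semidistributive and has $4\cdot3^n+2$ elements.
\end{prop}

\begin{proof}
Every arrow other than a loop points to an earlier letter of the alphabet, so there are no directed cycles other than loops.
From Table~\ref{arrows}, for all $i,k\in\ZZ_n$, we have
\begin{gather*}
f_i\onto c_i\onto b_i\onto a,\qquad f_i\onto b_k,\qquad g\onto b_k,\qquad e_i\onto d,\\
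g\into f_i\into e_i\into b_{i+1},\qquad d\into c_k.
\end{gather*}
By transitivity, every arrow belongs to $\onto$ or to $\into$, with the possible exception of the arrows $e_i\to c_k$.
These factor through $d$.
Thus $\Sha_n$ is a two-acyclic factorization system, and $L_n$ is semidistributive by Theorem~\ref{RST thm}.\ref{RST sd}.

We count the subsets of Theorem~\ref{RST thm}.\ref{RST ind}.
A subset containing $a$ consists of $a$ together with either $d$ or a subset of $e_\bullet$, giving $2^n+1$ possibilities.
Similarly, $2^n+1$ subsets contain $g$, and none contains both $a$ and $g$.
A subset containing $d$, but neither $a$ nor $g$, consists of $d$ and a subset of $b_\bullet$ or of $f_\bullet$, giving $2^{n+1}-1$ possibilities.
Each remaining subset meets at most one of $b_\bullet,f_\bullet$ and at most one of $c_\bullet,e_\bullet$.
The arrows between any one of $b_\bullet,f_\bullet$ and any one of $c_\bullet,e_\bullet$ form a perfect matching.
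Sorting by whether zero, one or two of the four sets are met, we obtain
\[1+4(2^n-1)+4(3^n-2\cdot2^n+1)=4\cdot3^n-4\cdot2^n+1\]
further subsets.
The total is $4\cdot3^n+2$.
\end{proof}

By~\eqref{closure} and Theorem~\ref{RST thm}.\ref{RST ji}, the join-irreducible elements of $L_n$ are
\begin{equation}\label{ji list}
\begin{gathered}
T(a)=\set{a},\qquad T(d)=\set{d},\qquad T(g)=\set{a,g}\cup b_\bullet,\\
T(b_i)=\set{a,b_i},\qquad T(c_i)=\set{a,b_i,c_i},\\
T(e_i)=\set{d,e_i},\qquad T(f_i)=\set{a,c_i,f_i}\cup b_\bullet.
\end{gathered}
\end{equation}

If $m$ divides $n$, then Table~\ref{arrows} shows that reducing indices modulo $m$ is a covering map $\Sha_n\to\Sha_m$.
We use Proposition~\ref{pullback} to regard $L_m$ as a sublattice of $L_n$.
For $X\in L_n$, put $X_b=\set{i:b_i\in X}$, and define $X_c$, $X_e$ and $X_f$ in the same way.
Then $X\in L_m$ if and only if these four sets are unions of cosets of $m\ZZ_n$.

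\subsection{Intermediate sublattices}
We will prove the following theorem.

\begin{theorem}\label{galois}
The sublattices of $L_n$ that contain $L_1$ are exactly the lattices $L_m$ for divisors $m$ of $n$.
\end{theorem}

The proof uses four polynomials, one for each step of the forcing cycle.
Their constants are the join-irreducible elements of $L_1$, which, as subsets of $\Sha_n$, are
\begin{gather*}
\hat a=\set{a},\qquad\hat b=\hat a\cup b_\bullet,\qquad\hat c=\hat b\cup c_\bullet,\qquad\hat f=\hat c\cup f_\bullet,\\
\hat d=\set{d},\qquad\hat e=\hat d\cup e_\bullet,\qquad\hat g=\hat b\cup\set{g}.
\end{gather*}

\begin{lemma}\label{monodromy}
Let $X\in L_n$, and let $S$ be a nonempty subset of $\ZZ_n$.
\begin{enumerate}[\qquad\rm1.]
\item If $X_b=S$, then $((X\meet\hat b)\join\hat d)\meet\hat c=\set{a}\cup b_S\cup c_S$.
\item If $X_c=S$, then $((X\meet\hat c)\join\hat g)\meet\hat f=\set{a}\cup b_\bullet\cup c_S\cup f_S$.
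\item If $X_f=S$, then $((X\meet\hat f)\join\hat d)\meet\hat e=\set{d}\cup e_S$.
\item If $X_e=S$, then $((X\meet\hat e)\join\hat a)\meet\hat b=\set{a}\cup b_{S+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each left side has the form $((X\meet U)\join V)\meet W$.
By~\eqref{closure}, it consists of the elements $x\in W$ with $\Out(x)\subseteq\Out((X\cap U)\cup V)$.
In the four cases, Table~\ref{arrows} gives
\begin{align*}
\Out((X\cap\hat b)\cup\hat d)&=\set{a,d}\cup b_S\cup c_\bullet,\\
\Out((X\cap\hat c)\cup\hat g)&=\set{a,g}\cup b_\bullet\cup c_S\cup e_\bullet\cup f_\bullet,\\
\Out((X\cap\hat f)\cup\hat d)&=\set{a,d}\cup b_\bullet\cup c_\bullet\cup e_S\cup f_S,\\
\Out((X\cap\hat e)\cup\hat a)&=\set{a,d}\cup b_{S+1}\cup c_\bullet\cup e_S.
\end{align*}
Comparing these sets with the middle column of the table, for $x$ in $\hat c$, $\hat f$, $\hat e$ and $\hat b$ respectively, we obtain the four right sides.
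\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
Let $R$ be a sublattice with $L_1\subseteq R\subseteq L_n$.
Let $\cD_b$ be the collection of nonempty sets of the form $X_b$ with $X\in R$, and define $\cD_c$, $\cD_e$ and $\cD_f$ similarly.
All constants in Lemma~\ref{monodromy} belong to $R$.
Thus
\[\cD_b\subseteq\cD_c\subseteq\cD_f\subseteq\cD_e,\qquad\text{and}\qquad S\in\cD_e\implies S+1\in\cD_b.\]
In particular, $\cD_b$ is stable under adding $1$, and hence under all translations of $\ZZ_n$.
It follows that $\cD_e\subseteq\cD_b$, so the four collections coincide.
Call this collection $\cD$.
It contains $\ZZ_n$, and it is closed under nonempty intersections because the meet in $L_n$ is intersection.

Choose a minimal member $H$ of $\cD$, translated so that $0\in H$.
Every translate of $H$ is also minimal, so each member of $\cD$ either contains that translate or is disjoint from it.
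For $s\in H$, the sets $H$ and $H+s$ both contain $s$, and so they are equal.
Thus $H$ is a subgroup $m\ZZ_n$, where $m$ divides $n$, and each member of $\cD$ is a union of cosets of $H$.
This shows that $R\subseteq L_m$.

Conversely, every coset $S$ of $H$ is in $\cD$, so $R$ contains the four right sides in Lemma~\ref{monodromy} for every such $S$.
By~\eqref{ji list}, these sets, along with $\hat a$, $\hat d$ and $\hat g$, are all of the join-irreducible elements of $L_m$.
Since $R$ also contains $\emptyset$, we conclude that $R=L_m$.
\end{proof}

\subsection{The complement}
It remains to examine the elements of $L_n$ outside of $L_1$.

\begin{prop}\label{shape}
For $n\ge2$, the set $L_n\setminus L_1$ is not convex, and it has exactly $2n$ minimal elements and $2n$ maximal elements.
\end{prop}

\begin{proof}
We have $T(b_0)\subset\hat b\subset T(f_0)$, and of these three sets only $\hat b$ is in $L_1$.
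Thus the complement is not convex.

Since $L_1$ contains $\emptyset$ and is closed under joins, each minimal element of the complement is join-irreducible in $L_n$.
The join-irreducible elements outside $L_1$ are the sets $T(e_i)$ and the sets $T(b_i)\subset T(c_i)\subset T(f_i)$.
The only closed sets strictly contained in $T(b_i)$ or in $T(e_i)$ are $\emptyset$, $\hat a$ and $\hat d$.
Thus the minimal elements are the $2n$ sets $T(b_i)$ and $T(e_i)$.

Let $\delta$ be the permutation of $\Sha_n$ that fixes $d$, exchanges $a$ with $g$, and sends
\[b_i\mapsto f_i,\qquad c_i\mapsto e_i,\qquad f_i\mapsto b_{i+1},\qquad e_i\mapsto c_{i+1}.\]
Table~\ref{arrows} shows that $\delta(\Out(x))=\In(\delta(x))$ for all $x$, so $\delta$ reverses arrows.
The map $X\mapsto X^\perp$ is an anti-isomorphism from $L_n$ to the lattice of closed sets of the reversed relation~\cite[Proposition~2.8]{RST}.
Therefore $X\mapsto\delta(X^\perp)$ is an anti-automorphism of $L_n$.
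It takes unions of fibers of $\Sha_n\to\Sha_1$ to unions of fibers, so it preserves $L_1$.
Hence the complement also has $2n$ maximal elements.
\end{proof}

When $n=p$ is prime, Theorem~\ref{galois} says that $L_1$ is a maximal sublattice of $L_p$.
Together with Propositions~\ref{is 2afs} and~\ref{shape}, this completes the proof of Theorem~\ref{main}.

\section{Complements in other classes of lattices}\label{class sec}
In this section, we prove Theorem~\ref{classes}.
We first show that the stated conditions on a lattice control the complements of its maximal sublattices.
We then show that when a condition fails in $K$, the corresponding conclusion fails in a sublattice of $K\times K$.

\subsection{Exits from a maximal sublattice}
Throughout this subsection, $M$ is a maximal sublattice of $L$ and $C=L\setminus M$.
If the least element $\hat0$ of $L$ is in $C$, then $C=\set{\hat0}$, because $M\cup\set{\hat0}$ is a sublattice.
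An \newword{exit} is a cover relation $u\covered v$ with $u\in M$ and $v\in C$.

\begin{lemma}\label{exits}
If $u\covered v$ and $u'\covered v'$ are exits, then $\con(u,v)=\con(u',v')$.
\end{lemma}

\begin{proof}
Since $M\cup\set{v}$ generates $L$, we have $v'=P(v)$ for some polynomial $P$ with constants in $M$.
Then $P(u)\in M$ and $P(u)\le v'$.
The element $P(u)\join u'$ is in $M$ and lies between $u'$ and $v'$, so it equals $u'$.
Thus $P(u)\le u'<v'=P(v)$.
Congruence classes are convex, so $\con(u',v')\le\con(u,v)$.
The reverse inequality holds by symmetry.
\end{proof}

\begin{prop}\label{sufficient}
If $L$ is congruence normal, then $C$ is convex.
If $L$ is lower bounded, then $C$ has a least element.
\end{prop}

\begin{proof}
Both conclusions are clear if $C=\set{\hat0}$, so we assume that $\hat0\in M$.

Suppose $x<w<y$ with $x,y\in C$ and $w\in M$.
A saturated chain from $\hat0$ to $x$ contains an exit $u\covered v$, and a saturated chain from $w$ to $y$ contains an exit $u'\covered v'$.
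We have $v\le u'$, so Lemma~\ref{exits} shows that $L$ is not congruence normal.

If $j$ is minimal in $C$, then all lower covers of $j$ are in $M$.
Two distinct lower covers would have join $j$, so $j$ is join-irreducible and $j_*\covered j$ is an exit.
When $L$ is lower bounded, Lemma~\ref{exits} allows only one such $j$.
\end{proof}

We also need the following fact, for which compare~\cite[Section~3]{AMSZ}.

\begin{lemma}\label{least convex}
If $C$ has a least element, then $C$ is convex.
\end{lemma}

\begin{proof}
Let $a$ be the least element of $C$.
If $C$ is not convex, then $a<w<y$ for some $w\in M$ and $y\in C$.
Let $a'$ be the meet of all elements of $M$ above $a$, so that $a'\in M$ and $a<a'\le w$.
The set $R=M\cup\set{z:z\ge a'}$ is closed under joins.
To see that it is closed under meets, it is enough to consider $z\meet t$ with $z\ge a'$ and $t\in M$.
If $z\meet t\notin M$, then $a\le z\meet t\le t$, so $a'\le t$, and thus $z\meet t\ge a'$.
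Therefore $R$ is a sublattice that contains $M$ and $y$ but not $a$, contrary to the maximality of $M$.
\end{proof}

\subsection{Sublattices of squares}
We now prove the converses.

\begin{prop}\label{necessary}
Let $K$ be a lattice.
\begin{enumerate}[\qquad\rm1.]
\item If $K$ is not congruence normal, then some sublattice of $K\times K$ has a maximal sublattice whose complement is not convex.
\item If $K$ is not lower bounded, then some sublattice of $K\times K$ has a maximal sublattice whose complement has no least element.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $u\covered v$ and $u'\covered v'$ are cover relations in $K$ that generate the same congruence.
By Lemma~\ref{transport}, the sets $\Delta\cup\set{(u,v)}$ and $\Delta\cup\set{(u',v')}$ generate the same sublattice $L$ of $K\times K$.
Since $\Delta\neq L$, we can choose a maximal sublattice $M$ of $L$ containing $\Delta$.
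Then $(u,v)$ and $(u',v')$ both lie in $C=L\setminus M$.

If $K$ is not congruence normal, choose the two cover relations with $v\le u'$.
Then $(u,v)\le(v,v)\le(u',v')$, so $C$ is not convex.

If $K$ is not lower bounded, choose them to be $j_*\covered j$ and $k_*\covered k$, for distinct join-irreducible elements $j$ and $k$.
We may assume that $j\not\le k$, so that $j\meet k\le j_*$.
Suppose $C$ has a least element $(x,y)$.
Then $x\le j_*$ and $y\le j\meet k\le j_*$.
Thus $(x,y)\le(j_*,j_*)\le(j_*,j)$, which contradicts Lemma~\ref{least convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
The first two assertions follow from Propositions~\ref{sufficient} and~\ref{necessary} and their duals.
By Lemma~\ref{least convex}, a complement is an interval if and only if it has a least element and a greatest element.
Thus the third assertion follows from the second.
\end{proof}

\subsection{Convex geometries}
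A \newword{convex geometry} on a finite set is a family of subsets that contains the empty set and the whole set, is closed under intersections, and in which each member other than the whole set can be enlarged to another member by adding one point~\cite{EJ}.
Convex geometries do not form a square-closed class, so we give a separate example to show that (H2) and (H3) fail for them too.

\begin{eg}
Let $K$ be the lattice of convex subsets of the chain $1<2<3<4$, and let
\[L=\set{(U,V)\in K\times K:U\subseteq V\text{ and }V\setminus U\subseteq\set{2,3}}.\]
A join in $K$ contains $1$ or $4$ only if one of the joinands does, so $L$ is a sublattice of $K\times K$.
Identify $(U,V)$ with the subset $V\cup\set{i':i\in U\cap\set{2,3}}$ of $\set{1,2,3,4,2',3'}$.
Then meets become intersections.
If $U\neq V$, we can add a point of $V\setminus U$ to $U$ while keeping it convex.
If $U=V\neq\set{1,2,3,4}$, choose $i\notin V$ with $V\cup\set{i}$ convex, and add $i$ to $V$ alone if $i\in\set{2,3}$, or to both $U$ and $V$ otherwise.
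In each case the corresponding subset gains one point, so $L$ is a convex geometry.

We claim that $\Delta$ is maximal in $L$.
If $i\in V\setminus U$, then $(U,V)\meet(\set{i},\set{i})=(\emptyset,\set{i})$.
Also,
\[\bigl((\emptyset,\set{2})\join(\set{4},\set{4})\bigr)\meet(\set{3},\set{3})=(\emptyset,\set{3}),\]
and symmetrically with the chain reversed.
Thus any sublattice of $L$ properly containing $\Delta$ contains both $(\emptyset,\set{2})$ and $(\emptyset,\set{3})$.
Every $(U,V)\in L$ is the join of $(U,U)$ with some of these two elements, and the claim follows.

The complement $L\setminus\Delta$ contains two atoms of $L$, so it has no least element.
It is not convex, because $(\emptyset,\set{2})<(\set{2},\set{2})<(\set{2},\set{2,3})$.
\end{eg}

\section{The number of maximal sublattices}\label{count sec}
In this section, we prove Theorem~\ref{count}.
We build a factorization system whose lattice $K$ has size linear in $m$, and which has $2^m$ automorphisms that move only elements that force each other.
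The graphs of these automorphisms will lie in distinct maximal sublattices of a small sublattice of $K\times K$.

\subsection{A chain of forcing cycles}
Fix $m\ge1$.
We reuse the letters of Section~\ref{cover sec}, now with integer indices.
Let $\Che_m$ consist of elements $a_i$, $b_i$, $g_i$ of \newword{height} $2i$, for $0\le i\le m$, and elements $c_i^+$, $c_i^-$, $d_i$, $e_i$ of height $2i-1$, for $1\le i\le m$.
Write $h(x)$ for the height of $x$.
Statements involving $c_i^\pm$ are meant for both signs, and indices range over all values for which the elements exist.

Let $\succeq_1$ and $\succeq_2$ be the smallest preorders on $\Che_m$ that both contain all pairs $(x,y)$ with $h(x)-h(y)\ge2$, and that satisfy
\begin{gather*}
b_i\succeq_1a_i,\qquad b_i\succeq_1c_i^\pm\succeq_1b_{i-1},\qquad e_i\succeq_1d_i,\\
g_i\succeq_2b_i,\qquad b_i\succeq_2e_i\succeq_2b_{i-1},\qquad d_i\succeq_2c_i^\pm.
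\end{gather*}
Define $x\to z$ if there exists $y$ with $x\succeq_1y\succeq_2z$.

No generating relation increases height, so no arrow does.
Call an arrow \newword{short} if it lowers height by at most $1$.
A short arrow arises from a sequence of displayed $\succeq_1$-steps followed by displayed $\succeq_2$-steps, at most one of which lowers height.
Thus, apart from loops, the short arrows are exactly
\begin{equation}\label{short}
\begin{gathered}
b_i\to a_i,\ c_i^\pm,\ e_i;\qquad c_i^\pm\to a_{i-1},\ b_{i-1};\qquad d_i\to c_i^\pm;\\
e_i\to b_{i-1},\ c_i^\pm,\ d_i;\qquad g_i\to b_i,\ e_i.
\end{gathered}
\end{equation}

\begin{prop}\label{chain}
The set $\Che_m$ is a two-acyclic factorization system, in which
\[b_{i-1}\forces c_i^\pm\forces b_i\forces e_i\forces b_{i-1}\qquad\text{for }1\le i\le m.\]
\end{prop}

\begin{proof}
By transitivity, $x\succeq_1y$ implies $x\onto y$, and $x\succeq_2y$ implies $x\into y$.
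Thus every arrow factors.
A directed cycle must stay at one height, and by~\eqref{short}, arrows between distinct elements of equal height point to earlier letters.
So there are no directed cycles other than loops, and the system is two-acyclic.

Let $c$ be either $c_i^+$ or $c_i^-$.
From~\eqref{short}, we obtain four non-relations:
\begin{enumerate}[\qquad\rm(i)]
\item $c\not\into b_{i-1}$, because $d_i\to c$ but $d_i\not\to b_{i-1}$.
\item $b_i\not\into c$, because $g_i\to b_i$ but $g_i\not\to c$.
\item $b_i\not\onto e_i$, because $e_i\to d_i$ but $b_i\not\to d_i$.
\item $e_i\not\onto b_{i-1}$, because $b_{i-1}\to a_{i-1}$ but $e_i\not\to a_{i-1}$.
\end{enumerate}
If a short arrow $x\to z$ factors through $y$, then $x\to y$ and $y\to z$ are short arrows, so~\eqref{short} leaves few candidates for $y$.
\begin{itemize}
\item For $c\to b_{i-1}$, the candidates are $c$ and $b_{i-1}$, and (i) excludes $c$.
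\item For $b_i\to c$, they are $b_i$, $e_i$ and $c$, and (ii) and (iii) exclude $b_i$ and $e_i$.
\item For $b_i\to e_i$, they are $b_i$ and $e_i$, and (iii) excludes $e_i$.
\item For $e_i\to b_{i-1}$, they are $e_i$, $c_i^\pm$ and $b_{i-1}$, and (i) and (iv) exclude all but $e_i$.
\end{itemize}
Thus these four arrows factor only through $b_{i-1}$, $c$, $b_i$ and $e_i$, respectively.
These are the four claimed instances of direct forcing.
\end{proof}

\subsection{Graphs of automorphisms}
Put $K=\Cl(\Che_m)$, a semidistributive lattice by Theorem~\ref{RST thm}.\ref{RST sd}.
Let $\Gamma$ be the group of order $2^m$ generated by the transpositions $c_i^+\leftrightarrow c_i^-$.
It preserves arrows, so it acts on $K$ by automorphisms, with $\rho T(x)=T(\rho x)$.
For $\rho\in\Gamma$, define the sublattice
\[\Delta_\rho=\set{(X,\rho X):X\in K}\subseteq K\times K.\]
Let $L$ be the sublattice of $K\times K$ generated by all of the $\Delta_\rho$.
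Semidistributivity passes to products and sublattices, so $L$ is semidistributive.

\begin{prop}\label{many}
If $\rho$ and $\sigma$ are distinct elements of $\Gamma$, then $\Delta_\rho\cup\Delta_\sigma$ generates $L$.
Consequently, $L$ has at least $2^m$ maximal sublattices.
\end{prop}

\begin{proof}
There is no arrow between $c_i^+$ and $c_i^-$, so $T_*(c_i^+)$ contains neither of them and is fixed by their transposition.
Thus $T_*(c_i^+)=T_*(c_i^-)$.
Call this set $U_i$, and write $V_i^\pm=T(c_i^\pm)$.
Then $U_i\covered V_i^\pm$ and $V_i^+\meet V_i^-=U_i$.
By Proposition~\ref{chain} and Theorem~\ref{RST thm}.\ref{RST force}, all $2m$ cover relations $U_i\covered V_i^\pm$ generate the same congruence on $K$.

Suppose first that $\sigma$ is the identity, so that $\Delta_\sigma=\Delta$.
Let $R$ be the sublattice generated by $\Delta\cup\Delta_\rho$.
For some $k$, the permutation $\rho$ exchanges $c_k^+$ and $c_k^-$, so $(V_k^+,V_k^-)\in R$.
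Taking meets with $(V_k^+,V_k^+)$ and with $(V_k^-,V_k^-)$, we see that $R$ contains $(V_k^+,U_k)$ and $(U_k,V_k^-)$.
By Lemma~\ref{transport}, it contains $(V_i^\pm,U_i)$ and $(U_i,V_i^\pm)$ for every $i$.
Taking joins, it contains $(V_i^+,V_i^-)$ and $(V_i^-,V_i^+)$ for every $i$.
Thus $(T(x),T(\tau x))\in R$ for all $x\in\Che_m$ and all $\tau\in\Gamma$.
For $X\in K$, we have
\[(X,\tau X)=\bigvee_{x\in X}(T(x),T(\tau x)),\]
where the empty join is $(\emptyset,\emptyset)\in\Delta$.
Therefore $R$ contains every $\Delta_\tau$, and so $R=L$.

For general $\sigma$, the automorphism $(X,Y)\mapsto(X,\sigma Y)$ of $K\times K$ takes $\Delta_\tau$ to $\Delta_{\sigma\tau}$ for each $\tau$.
It therefore preserves $L$, and it takes the generating set $\Delta\cup\Delta_{\sigma^{-1}\rho}$ to $\Delta_\sigma\cup\Delta_\rho$.
This proves the first assertion.

Each $\Delta_\rho$ has $|K|$ elements, while $L$ properly contains $\Delta$.
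Thus each $\Delta_\rho$ is contained in a maximal sublattice of $L$.
By the first assertion, no maximal sublattice contains two of them.
\end{proof}

\begin{prop}\label{small}
The lattice $L$ has at most $2^{16}m$ elements.
\end{prop}

\begin{proof}
For each integer $t$, let $H_t=\set{x\in\Che_m:h(x)\le t}$.
Arrows do not increase height, so $\Out(H_t)=H_t$, and $H_t$ is closed by~\eqref{closure}.
For $0\le t\le2m$, let $I_t$ be the interval $[H_{t-2},H_t]$ in $K$.
At most $7$ elements of $\Che_m$ have height $t-1$ or $t$, so $|I_t|\le2^7$.

If $X$ is a nonempty closed set and $x\in X$ has the greatest height $t$, then $H_{t-2}\subseteq T(x)\subseteq X\subseteq H_t$.
Also $\emptyset\in I_0$.
Thus $K$ is the union of the intervals $I_t$.
Each of them is preserved by $\Gamma$, so every $\Delta_\rho$ is contained in
\[R=\bigcup_{t=0}^{2m}I_t\times I_t.\]
If $s\le t$, $X\in I_s$ and $Y\in I_t$, then $X\meet Y\in I_s$ and $X\join Y\in I_t$.
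Hence $R$ is a sublattice of $K\times K$, and so it contains $L$.
We conclude that $|L|\le(2m+1)2^{14}\le2^{16}m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $m=\lfloor N/2^{16}\rfloor$.
If $m=0$, an $N$-element chain suffices.
Otherwise, Propositions~\ref{many} and~\ref{small} provide a semidistributive lattice $L$ with at most $N$ elements and at least $2^m$ maximal sublattices.
Adjoining a new greatest element $\top$ preserves semidistributivity, and if $M$ is maximal in $L$, then $M\cup\set{\top}$ is maximal in $L\cup\set{\top}$.
We repeat this step until the lattice has exactly $N$ elements.
\end{proof}

\end{document}
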